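# Confluence in Vector Addition Systems Is EXPSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vector addition system (VAS), also known as a Petri net or a commutative semi-Thue system, rewrites vectors of natural numbers. It is *confluent* if any two vectors with a common ancestor have a common descendant. Deciding confluence has been known to be EXPSPACE-hard since 1998, whereas the best known upper bound is Ackermannian. We show that the problem is EXPSPACE-complete, without any assumption on termination. The same holds for the normal form property and for uniqueness of normal forms. In contrast, local confluence is Ackermann-complete.

Our upper bound carries the structure theory of *bidirected* VAS, whose reachability relations are congruences on $\mathbb N^d$, over to directed systems. We show that every pair of vectors can be driven into a region where either the system is bidirected modulo the diagonal, or the two vectors can be separated for good. This yields doubly exponential bounds on joining derivations and on counterexamples to confluence.

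## 1 Introduction

Confluence is one of the first properties that one asks of a rewriting system. It states that whenever $x\to^* y$ and $x\to^* y'$, the objects $y$ and $y'$ are *joinable*, meaning that they can be rewritten to a common object. For terminating systems, Newman's lemma reduces confluence to *local* confluence, where $y$ and $y'$ are one step away from $x$. Without termination this fails, as the system $a\leftarrow b\rightleftarrows c\to d$ shows.

**Commutative rewriting.** A *vector addition system* (VAS) is a finite set of rules, each of which replaces one multiset of letters by another. VAS are the rewriting systems of free commutative monoids, and they coincide with Petri nets without an initial marking. Verma, Rusinowitch and Lugiez [20] proved in 1998 that confluence of VAS is EXPSPACE-hard, and the journal version of their paper established decidability. To our knowledge, the best upper bound is Ackermannian, and follows from the work of Jančar and Leroux on home spaces [6]. An elementary bound cannot come from testing pairs for joinability, because a single such test is as hard as VAS reachability, which is Ackermann-complete [1, 13, 16].

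**Bidirectedness.** A VAS is *bidirected* if it contains the inverse of each of its rules. Reachability is then only EXPSPACE-complete [18]. In their work on bidirected pushdown VASS, Ganardi, Majumdar, Pavlogiannis, Schütze and Zetzsche [4] treat bidirected reachability as a congruence on $\mathbb N^d$. Making an observation of Eilenberg and Schützenberger [2] effective, they show that above a computable threshold a congruence is given by a lattice. What remains below the threshold splits into regions of lower dimension. In dimension one they also use, following [9], that bidirected reachability amounts to coverability plus reachability over $\mathbb Z$.

A VAS is confluent exactly when its joinability relation is a congruence. This suggests applying the same ideas to joinability, even though the rules cannot be reversed.

**Contributions.** We determine the complexity of confluence, and of two weaker properties defined in Section 2.

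**Theorem 1.1.** *Confluence, the normal form property and uniqueness of normal forms are EXPSPACE-complete for VAS. In every fixed dimension, they are in NL for unary encoding and in PSPACE for binary encoding.*

The algorithm is an exhaustive search, justified by two bounds. A *conversion* is a sequence of rule applications in either direction. A *valley* is a pair of forward derivations that end in the same vector.

**Theorem 1.2.** *There is a constant $c$ with the following property. Let $T$ be a VAS of dimension $d\ge2$ with entries at most $n\ge 2$, and let $B=n^{2^{c\,d\log d}}$.*

1. *If $T$ is confluent, then the ends of any conversion of length $m$ have a valley of length at most $Bm$.*
2. *If $T$ is not confluent, then there are two vectors of norm at most $B$ that are convertible but not joinable.*

We run two copies of $T$ side by side, so that joinability means reaching the diagonal. In Section 3, we drive any pair into a *basin*, where some coordinates are bounded and the others are large. The central notion is *reversibility modulo the diagonal*: every step in the basin can be undone at the price of adding the same vector to both copies. This price does not harm joinability, so such a basin behaves like a bidirected system and is governed by a lattice. In Section 4, we show that if this reversibility fails, then repeating one cycle produces a pair that is not joinable. This gives the first bound. In Section 5, we shrink counterexamples, which gives the second bound and the algorithm.

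Section 6 contains the lower bounds. It also shows that the usual route through local confluence cannot give Theorem 1.1.

**Theorem 1.3.** *Local confluence of VAS is Ackermann-complete.*

**Related work.** Lohrey [17] showed that confluence is PSPACE-complete for length-reducing VAS. Confluence from a given initial marking, which is a different problem, is decidable [10]. Jančar, Leroux and Sutre [7] found another universal question that is easier than reachability: it is EXPSPACE-complete whether all configurations are reachable from a given one.

Several of our tools come from the study of mutual reachability. Basins are a variant of Leroux's unfoldings [11, 15]. Lemma 3.1 adapts his use of Rackoff's technique [19] in [11, 14], and Lemma 3.2 with $P=\emptyset$ is essentially his lemma on structurally reversible unfoldings [12, 15]. Jančar, Leroux and Valůšek [8] combine lattices with small solutions of linear systems to bound live markings of conservative nets, and Lemma 5.1 is close to their bound on small solutions. These tools concern cycles that can be undone exactly. For confluence, we also have to handle systems that drift forever.

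## 2 Preliminaries

**Vectors.** We write $\|x\|$ for the maximum norm, $\|x\|_1$ for the 1-norm, and $e_i$ for the unit vectors. The vector $\min(x,C)$ results from $x$ by lowering every entry above $C$ to $C$. For $X\subseteq\mathbb Z^k$, let $X^*$ be the set of finite sums of elements of $X$, including $0$. Each $w\in\mathbb Z^k$ is a sum of $\|w\|_1$ vectors $\pm e_i$ whose signs agree with those of $w$. We call them the *units* of $w$.

The following consequence of the Steinitz lemma is well known, see e.g. [3].

**Lemma 2.1.** *Every finite multiset of vectors in $\mathbb Z^k$ with norms at most $a$ and sum $0$ can be partitioned into blocks with sum $0$ and at most $(2ka+1)^k$ elements each.*

*Proof.* By [5], the vectors can be ordered so that all partial sums have norm at most $ka$. If there are more than $(2ka+1)^k$ vectors, then two of the first $(2ka+1)^k+1$ partial sums coincide. Remove the block between them and repeat. ∎

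**Vector addition systems.** A *VAS* of dimension $d$ is a finite set $T\subseteq\mathbb N^d\times\mathbb N^d$ of *rules*. A rule $t=(u,v)$ has *effect* $\Delta(t)=v-u$ and gives a step $x\to x+\Delta(t)$ for every $x\ge u$. A *run* is a sequence of steps. The bidirected VAS $T^{\leftrightarrow}$ consists of the rules of $T$ and their inverses $(v,u)$. Its runs are the *conversions* of $T$, and its reachability relation, *convertibility*, is the congruence generated by $T$.

A vector is *irreducible* if no rule applies to it. We call a pair $(x,y)$ *relevant*

- for *confluence*, if $x$ and $y$ are convertible;
- for the *normal form property*, if moreover $y$ is irreducible;
- for *uniqueness of normal forms*, if moreover both $x$ and $y$ are irreducible.

Each of the three properties states that all its relevant pairs are joinable. For confluence, this is the standard Church–Rosser formulation. Each property in the list implies the next.

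**Small numbers and short runs.** Fix $T$ of dimension $d\ge 2$ with entries at most $n\ge2$. Whether a sequence of rules is executable can be checked coordinate by coordinate. A sequence of $m$ rules changes each coordinate by at most $nm$, and is not blocked by a coordinate that starts with value at least $nm$.

A quantity is *small* if it is at most $n^{2^{c\,d\log d}}$ for an absolute constant $c$, which may differ between statements. A product of $2^{O(d\log d)}$ small numbers is small. A run from $x$ is *short* if its length is at most $B(\|x\|+1)$ for a small $B$. A concatenation of $O(d)$ short runs is short.

**The pair system.** Let $k=2d$. The VAS $T\times T$ of dimension $k$ applies a rule of $T$ to one of the two components of a pair $(x,y)$. Let
$$E=\{(e_i,e_i)\mid 1\le i\le d\},\qquad D=E^*,$$
so that $D$ is the diagonal. A valley for $(x,y)$ is a run of $T\times T$ from $(x,y)$ to $D$. Likewise, $x$ and $y$ are convertible if and only if $(x,y)$ reaches $D$ in $T^\leftrightarrow\times T^\leftrightarrow$. For each of the three properties, the steps of $T\times T$ preserve relevance.

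## 3 Congruences in directed systems

In this section and the next, $S$ is any VAS of dimension $k=2d$ with entries at most $n$. We identify regions in which $S$ behaves like a bidirected system.

### 3.1 Basins

For $0\le j\le k$, define the thresholds
$$\lambda_0=n+2k,\qquad \ell_j=\lambda_j^{6k^2},\qquad h_j=\ell_j^5,\qquad \lambda_{j+1}=2h_j .$$
They are small, since $\lambda_{j+1}\le\lambda_j^{31k^2}$.

For $J\subseteq\{1,\dots,k\}$, the graph $S_J$ has vertex set $\mathbb N^J$. For each rule $t=(u,v)$ and each $q\ge u|_J$, it has an edge labelled $t$ from $q$ to $q+\Delta(t)|_J$. The effect $\Delta(\pi)\in\mathbb Z^k$ of a walk $\pi$ is the sum of the effects of its labels.

A *basin* is a pair $(J,G)$, where $G$ is a strongly connected component of $S_J$ that no edge leaves and whose vertices have all entries below $\lambda_{|J|}$. When a basin is fixed, we omit the index $|J|$ from $\lambda,\ell,h$. A vector $x\in\mathbb N^k$ *lies in* the basin if $x|_J\in G$. It is *high* if in addition $x(i)\ge h$ for all $i\notin J$.

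Every run that starts in a basin stays in it and traces a walk in $G$. Conversely, a walk of length $m$ from $x|_J$ is executable from $x$ if $x(i)\ge nm$ for all $i\notin J$.

**Lemma 3.1.** *From every $x\in\mathbb N^k$, a run of small length leads to a vector that is high in some basin $(J,G)$. If $x$ lies in a basin $(J_0,G_0)$, we can ensure $J_0\subseteq J$.*

*Proof.* We maintain a set $J$, initially $\{1,\dots,k\}$, such that the current vector $x$ satisfies $x(i)\ge\lambda_{|J|+1}$ for all $i\notin J$. Let $j=|J|$. Any walk in $S_J$ from $x|_J$ of length at most $\lambda_j^j$ is executable from $x$. It leaves the coordinates outside $J$ at least $2h_j-n\lambda_j^j\ge h_j\ge\lambda_j$.

Suppose that $x|_J$ reaches in $S_J$ a vertex with an entry at least $\lambda_j$, say in coordinate $i$. A shortest walk to a vertex with such an entry has length at most $\lambda_j^j$. We execute it and remove $i$ from $J$, which preserves the invariant. Otherwise, all vertices reachable from $x|_J$ have entries below $\lambda_j$. Then a walk of length at most $\lambda_j^j$ leads to a component that no edge leaves. We execute it and stop.

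If the run starts in $(J_0,G_0)$, the coordinates in $J_0$ stay below $\lambda_{|J_0|}$. As long as $J_0\subseteq J$, we have $\lambda_{|J_0|}\le\lambda_j$, so none of them is removed. ∎

Fix a basin $(J,G)$. A *tour* is a closed walk that uses every edge of $G$. If $G$ has no edges, the empty walk is a tour. Let $\Psi(\pi)$ count how often $\pi$ uses each edge. By Euler's theorem, every integer circulation that is positive on all edges is $\Psi(\tau)$ for a tour $\tau$, which may start at any vertex.

The graph $G$ has at most $\lambda^k$ vertices and at most $\lambda^k(n+1)^{2k}\le\lambda^{3k}$ edges. Adding up one simple cycle through each edge gives a tour $\tau_0$ of length at most $\lambda^{4k}$. The effects of $\tau_0$ and of all simple cycles have norm at most $\lambda^{5k}$, and $(2k\lambda^{5k}+1)^k\le\ell$. With Lemma 2.1, we obtain:

- **(B1)** $|\tau_0|\le\ell$ and $kn|G|\le\ell$, where $|G|$ is the number of vertices.
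- **(B2)** Consider a multiset with sum $0$ made of copies of $\Delta(\tau_0)$, vectors $\pm\Delta(\gamma)$ for simple cycles $\gamma$, and vectors in $\{-1,0,1\}^k$. It splits into blocks with sum $0$ and at most $\ell$ elements each.

### 3.2 Reversibility modulo a monoid

Let $\Gamma\subseteq\mathbb Z^k$ be the group generated by the effects of the simple cycles of $G$. It contains the effect of every closed walk, and its elements vanish on $J$. For $x,y$ in the basin, write $x\sim y$ if
$$y-x\in\Delta(\pi)+\Gamma$$
for a walk $\pi$ from $x|_J$ to $y|_J$. The choice of $\pi$ does not matter, because all such walks can be closed by the same return walk. The relation $\sim$ is an equivalence, and $x\to^*y$ implies $x\sim y$. It is the reachability relation that results from making $G$ bidirected and letting the coordinates outside $J$ range over $\mathbb Z$.

For $P\subseteq\{0,1\}^k$, call the basin *$P$-reversible* if it has a tour of length at most $\ell^2$ with effect in $P^*$. The rest of such a tour undoes any given edge, up to an element of $P^*$. The next lemma shows that $\sim$ then describes actual runs between high vectors, again up to $P^*$.

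**Lemma 3.2.** *Let the basin be $P$-reversible, where the vectors in $P$ vanish on $J$. Let $x$ and $u$ be high, and suppose $x\sim u+p$ for some $p\in P^*$. Then $x$ reaches $u+P^*$ in at most $h(\|x-u\|+1)$ steps.*

*Proof.* Execute a simple path from $x|_J$ to $u|_J$. By (B1), this leads to a vector $x_1$ whose entries outside $J$ are at least $h-\ell$. The vector $w=u-x_1$ satisfies $w+p\in\Gamma$ and $\|w\|_1\le\ell(\|x-u\|+1)$.

Form a multiset from vectors $\pm\Delta(\gamma)$ with sum $w+p$, negated elements of $P$ with sum $-p$, and the negated units of $w$. Split it by (B2), and discard the blocks that contain no negated unit of $w$. Let $w_i$ be the sum of the units of $w$ whose negations lie in the $i$-th remaining block. Then $\sum_i w_i=w$, and the signed cycle effects in block $i$ add up to an element of $w_i+P^*$.

Let $\tau$ witness $P$-reversibility. Summing over the signed cycles of block $i$, consider the circulation
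$$(\ell+1)\Psi(\tau)+\sum\pm\Psi(\gamma).$$
It is positive on every edge, since there are at most $\ell$ cycles and each uses an edge at most once. It therefore yields a tour $\tau_i$ at $u|_J$, of length at most $2\ell^3$ and with effect in $w_i+P^*$.

Execute $\tau_1,\tau_2,\dots$ from $x_1$. Each vector $x_1+w_1+\dots+w_i$ lies componentwise between $x_1$ and $u$, and elements of $P^*$ are nonnegative. So every tour starts with entries at least $h-\ell\ge 2n\ell^3$ outside $J$, and is executable. The run ends in $u+P^*$. Its length is at most $\ell+2\ell^3\|w\|_1\le h(\|x-u\|+1)$. ∎

Conversely, reversibility is forced by any walk that uses all edges often and has its effect close to $P^*$.

**Lemma 3.3.** *Let $P\subseteq\{0,1\}^k$ and $v\in\mathbb Z^k$. Suppose a walk $\pi$ in $G$ has effect in $v+P^*$ and uses every edge at least $\ell^4(\|v\|+1)$ times. Then the basin is $P$-reversible.*

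*Proof.* Let $N=\ell^3(\|v\|+1)$. By (B1), the flow $\Psi(\pi)-N\Psi(\tau_0)$ is nonnegative. It decomposes into a simple path $\pi_0$, possibly empty, and simple cycles. Put $w=v-\Delta(\pi_0)$, so that $\|w\|_1\le\ell(\|v\|+1)$.

We obtain a multiset with sum $0$ from $N$ copies of $\Delta(\tau_0)$, the effects of these cycles, some negated elements of $P$, and the negated units of $w$. Split it by (B2). The blocks containing a negated unit of $w$ have at most $\ell\|w\|_1<N$ elements in total. Hence some block contains a copy of $\Delta(\tau_0)$ and no negated unit of $w$. The closed walks of this block combine into a tour of length at most $\ell^2$ with effect in $P^*$. ∎

### 3.3 Reaching a repetitive basin

Let $U=\{e_1,\dots,e_k\}$. We call a basin *repetitive* if it is $U$-reversible, that is, if some tour of length at most $\ell^2$ has nonnegative effect.

**Proposition 3.4.** *From every $x\in\mathbb N^k$, a short run leads to a vector that is high in a repetitive basin.*

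*Proof.* We proceed in rounds. Each round applies Lemma 3.1 to reach a high vector of some basin. If this basin is repetitive, we stop. Otherwise we execute its tour $\tau_0$ from the current vertex, which is possible since $n\ell\le h$. Every round has small length.

By Lemma 3.1, the set $J$ never shrinks from one round to the next. While $J$ stays the same, so does $G$, because the run cannot leave $G$. The rounds thus fall into at most $k+1$ phases, each with a single basin.

Consider a phase whose basin is not repetitive, and let $x_1$ be the high vector obtained in its first round. After $r$ tours of this phase, the run from $x_1$ has traced a walk that uses every edge at least $r$ times. Its effect lies in $-x_1+U^*$. Lemma 3.3 gives $r<\ell^4(\|x_1\|+1)$. So each phase is a short run, and so is their concatenation. ∎

## 4 Short valleys

We now describe which high vectors reach the diagonal $D$. As in the bidirected setting, the description has a coverability part and a lattice part. Fix a basin $(J,G)$ and let $\rho=h^{(k+2)^k}$, which is small. The coverability part is Rackoff's argument [19], applied backwards. Its proof is in Appendix A.

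**Lemma 4.1.** *If $y$ is reachable from a high vector of the basin, then it is reachable from such a vector in at most $\rho$ steps.*

From now on, $P$ denotes the set of vectors in $E$ that vanish on $J$. An *exit* is a high vector of norm at most $h+2n\rho$ that reaches $D$ in at most $\rho$ steps.

**Lemma 4.2.** *Let $x$ be high and $x\to^*y\in D$. Then there are an exit $u$ and $p\in P^*$ with $x\sim u+p$ and $\|y-p\|\le h+n\rho$.*

*Proof.* By Lemma 4.1, a sequence $\sigma$ of at most $\rho$ rules leads from a high vector $x'$ to $y$. Let $y'=\min(y,h+n\rho)$ and $p=y-y'$. Both lie in $D$. The entries of $y$ in $J$ are below $\lambda\le h$, so $p$ vanishes on $J$ and hence $p\in P^*$.

Put $u=x'-p=y'-\Delta(\sigma)$. In coordinates where $p$ is zero, applying $\sigma$ to $u$ is the same as applying it to $x'$. Every other coordinate ends at $h+n\rho$, so it is at least $h$ throughout. Thus $u$ is high, $\sigma$ leads from $u$ to $y'$, and $\|u\|\le h+2n\rho$. So $u$ is an exit. Finally, $x\sim y\sim x'=u+p$. ∎

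Call a high vector $x$ *good* if the basin is $P$-reversible and $x\sim u+p$ for some exit $u$ and some $p\in P^*$.

**Proposition 4.3.** *Let $x$ be high in the basin.*

1. *If $x$ is good, then a short run leads from $x$ to $D$.*
2. *If $x$ is not good and the basin is repetitive, then a short run leads from $x$ to a vector that cannot reach $D$.*

*Proof.* (1) By Lemma 3.2, a short run leads to $u+p'$ for an exit $u$ and some $p'\in P^*$. The run from $u$ to $D$ also leads from $u+p'$ to $D$, because $D+P^*\subseteq D$.

(2) Let $\tau$ be a tour of length at most $\ell^2$ with $\Delta(\tau)\ge0$. Since $n\ell^2\le h$, we can repeat $\tau$ from $x$ any number of times, and each repetition ends in a high vector. Let
$$N=\ell^4(\|x\|+h+n\rho+1),\qquad x_N=x+N\Delta(\tau).$$
The run from $x$ to $x_N$ is short. Suppose that $x_N\to^*y\in D$. Lemma 4.2 gives an exit $u$ and $p\in P^*$ with $x\sim x_N\sim u+p$ and $\|y-p\|\le h+n\rho$. The run from $x$ through $x_N$ to $y$ uses every edge at least $N$ times, and its effect lies in $(y-p-x)+P^*$. By Lemma 3.3, the basin is $P$-reversible. Hence $x$ is good, a contradiction. ∎

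**Proposition 4.4.** *Suppose that $T$ has one of the three properties of Theorem 1.1. Then every pair $w$ that is relevant for this property has a valley of length at most $B(\|w\|+1)$, where $B$ is small.*

*Proof.* Let $S=T\times T$. By Proposition 3.4, a short run leads from $w$ to a vector $w'$ that is high in a repetitive basin. Every pair reachable from $w'$ is relevant, hence joinable. By Proposition 4.3(2), $w'$ is good. Proposition 4.3(1) completes the valley. ∎

*Proof of Theorem 1.2(1).* Consider a conversion of length $m\ge1$ from $x$ to $y$. It is also executable from $x_0=\min(x,nm)$, where it leads to $y_0=y-(x-x_0)$. We have $\|(x_0,y_0)\|\le2nm$, so Proposition 4.4 gives a valley for $(x_0,y_0)$ of length at most $3nBm$. Adding $x-x_0$ to all its vectors gives a valley for $(x,y)$. ∎

## 5 Exponential space upper bound

To bound counterexamples, we have to shrink a pair while keeping it convertible and not good. Both conditions are expressed by lattices. The following lemma, proved in Appendix B, preserves all conditions of this form at once.

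**Lemma 5.1.** *Let $F\subseteq\mathbb Z^k$ be a set of at most $6k$ vectors of small norm that contains $U$, and let $C$ be small. For every $w\in\mathbb N^k$, there is $\tilde w\in\mathbb N^k$ of small norm such that*

1. *$\min(\tilde w,C)=\min(w,C)$, and*
2. *for all $Q\subseteq F$ and all $v\in\mathbb Z^k$ with $\|v\|\le C$, we have $\tilde w\in v+Q^*$ if and only if $w\in v+Q^*$.*

To apply it to a basin, choose effects $g_1,\dots,g_r$ of simple cycles that form a basis of the rational span of $\Gamma$. Let $F_\Gamma=\{\pm g_1,\dots,\pm g_r\}$. Taking fractional parts of coordinates in this basis shows that $\Gamma$ is a union of sets $v+F_\Gamma^*$ with $\|v\|\le k\ell$.

Now fix a vertex $q$ and an exit $u$, and let $\pi$ be a simple path from $q$ to $u|_J$. A vector $x$ with $x|_J=q$ satisfies $x\sim u+p$ for some $p\in P^*$ if and only if
$$x\in u-\Delta(\pi)+\Gamma+P^*. \tag{$*$}$$
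The right-hand side is a union of sets $v+(F_\Gamma\cup P)^*$ with $v$ of small norm.

**Proposition 5.2.** *If $T$ violates one of the three properties of Theorem 1.1, then some pair of small norm is relevant for this property and not joinable.*

*Proof.* Let $w$ be relevant and not joinable. Every pair reachable from $w$ in $S=T\times T$ is again relevant and not joinable. By Proposition 3.4, we may thus assume that $w$ is high in a repetitive basin $\mathcal B$ of $S$. By Proposition 4.3(1), $w$ is not good in $\mathcal B$.

Next, we express convertibility of $w$ in the system $S'=T^\leftrightarrow\times T^\leftrightarrow$. By Lemma 3.1, a sequence $\sigma$ of small length leads in $S'$ from $w$ to a high vector $w+\Delta(\sigma)$ of a basin $\mathcal B'$. As $S'$ is bidirected, the tour $\tau_0$ of $\mathcal B'$ followed by its inverse is a tour with effect $0$. So $\mathcal B'$ is reversible modulo every set. The pair $w+\Delta(\sigma)$ is convertible, so it reaches $D$ in $S'$. By Lemma 4.2, it is good in $\mathcal B'$.

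Let $\Gamma$ and $\Gamma'$ be the groups of $\mathcal B$ and $\mathcal B'$, and let $F=U\cup E\cup F_\Gamma\cup F_{\Gamma'}$. Choose a small $C>h_k+n|\sigma|$ that also exceeds $\|v\|+n|\sigma|$ for all offsets $v$ arising from $(*)$ in either basin. Let $\tilde w$ be given by Lemma 5.1. It has the following properties.

- *It is high in $\mathcal B$ and not good.* By part 1 of the lemma, $\tilde w$ is high and lies over the same vertex as $w$. By part 2, it satisfies $(*)$ for the same exits as $w$.
- *It is convertible.* By part 1, $\sigma$ is executable from $\tilde w$. Moreover, $\tilde w+\Delta(\sigma)$ is high in $\mathcal B'$ and lies over the same vertex as $w+\Delta(\sigma)$. By part 2, applied to the offsets $v-\Delta(\sigma)$, it is good in $\mathcal B'$. By Proposition 4.3(1), it reaches $D$ in $S'$.
- *Its components are irreducible whenever those of $w$ are.* Indeed, irreducibility of $x$ depends only on $\min(x,n)$.

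Thus $\tilde w$ is relevant. By Proposition 4.3(2), a short run of $S$ leads from $\tilde w$ to a pair that is not joinable. This pair is relevant and has small norm. ∎

In particular, this proves Theorem 1.2(2).

**The algorithm.** Let $B=n^{2^{c\,d\log d}}$ dominate the bounds of Propositions 4.4 and 5.2, and let $L=B(B+1)$.

> **Algorithm 1.** Go through all pairs $(x,y)$ of norm at most $B$ that meet the irreducibility requirement of the property in question. Reject if one of them has a valley of length at most $L$ in $T^\leftrightarrow$, but none of length at most $L$ in $T$. Otherwise accept.

The system $T^\leftrightarrow$ is confluent. By Proposition 4.4, the test in $T^\leftrightarrow$ therefore holds exactly for the convertible pairs among those examined. If $T$ has the property, then every relevant pair examined has a valley of length at most $L$, again by Proposition 4.4, and the algorithm accepts. If $T$ does not have the property, the algorithm rejects by Proposition 5.2.

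A valley can be guessed step by step, storing one pair of small norm and a counter up to $L$. Nondeterministic space is closed under complement, so the whole algorithm runs in nondeterministic space
$$2^{O(d\log d)}\log n,$$
plus a term logarithmic in the input size. With Savitch's theorem, this gives all upper bounds of Theorem 1.1.

## 6 Lower bounds

In this section we write vectors as sums of letters, and rules as $u\to v$.

**Exponential space.** Hardness of confluence and of uniqueness of normal forms is due to [20]. We give one reduction that covers all three properties. Mayr and Meyer [18] showed that it is EXPSPACE-hard to decide whether $s\to^*t$ in a given bidirected VAS $T$. By adding one new letter to $s$, to $t$ and to both sides of every rule, we may assume that all these vectors are nonzero.

Let $T'$ extend $T$ by new letters $a,b$ and the rules
$$s\to a,\qquad t\to b,\qquad a+e\to s+e,\qquad b+e\to t+e,$$
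where $e$ ranges over all letters, old and new. Both $a$ and $b$ are irreducible. If $s\to^*t$ in $T$, then $a$ and $b$ are convertible in $T'$, so all three properties fail.

Suppose instead that $s$ does not reach $t$ in $T$. Let $\varphi$ replace each $a$ by $s$ and each $b$ by $t$. Every $x\notin\{a,b\}$ reaches $\varphi(x)$ in $T'$. If $x$ and $y$ are convertible in $T'$, then $\varphi(x)$ and $\varphi(y)$ reach each other in $T$. So if neither $x$ nor $y$ is in $\{a,b\}$, both reach $\varphi(y)$. If $x=a$, then $y\ne b$, and either $y=a$ or $y\to^*\varphi(y)\to^*s\to a$. The remaining cases are symmetric. Thus $T'$ is confluent and has all three properties. As EXPSPACE is closed under complement, this completes the proof of Theorem 1.1.

The bound in Theorem 1.2(1) cannot be made singly exponential in the size of the system. Given a bidirected $T$ with $s\to^*t$, add a new letter $f$ and rules $f\to s$ and $f\to t$. The result is confluent, and $s$ and $t$ are linked by a conversion of length two. Any valley between them yields a run of $T$ from $s$ to $t$ of the same length. A singly exponential bound would therefore put the problem of [18] in PSPACE.

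**Local confluence.** We now prove Theorem 1.3. For the upper bound, it suffices to consider each pair of rules, apply both to the componentwise maximum of their left-hand sides, and test the results for joinability. Each test is a reachability question, which is decidable in Ackermannian time [16].

For the lower bound, we reduce from the question whether $s\to^*t$ in an arbitrary VAS $T$, which is Ackermann-hard [1, 13]. Add new letters $f,r,b,c,g,z$, and replace each rule $u\to v$ by $r+u\to r+v$. Then add the rules
$$f\to r+s,\quad f\to g,\quad r+t\to b,\quad b\rightleftarrows c,\quad b\to g,\quad c\to z,\quad r\to z,$$
as well as $z+e\to z$ and $g+e\to z$ for every letter $e$.

Every step ends in a vector containing a new letter, and every such vector other than $g$ reaches $z$. So two successors of a vector are joinable unless one of them is $g$. The only predecessors of $g$ are $b$ and $f$. The other successor of $b$ is $c$, which reaches $g$. Since $g$ is irreducible, the system is locally confluent if and only if $r+s\to^*g$.

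No rule removes the last $z$. A run from $r+s$ to $g$ must therefore simulate $T$, apply $r+t\to b$, and then move among $b,c,g$ without touching the remaining letters. Such a run exists if and only if $s\to^*t$ in $T$. ∎

## 7 Conclusion

We have shown that confluence of vector addition systems is EXPSPACE-complete, although joinability and local confluence are as hard as reachability. The reason is that a confluent system behaves, in the long run, like a bidirected one modulo the diagonal. We do not know whether the exponent $2^{O(d\log d)}$ in Theorem 1.2 can be lowered to $2^{O(d)}$, and we have not determined the exact complexity in small fixed dimensions.

A further question is what happens when a stack is added. Convertibility in pushdown VAS is decidable by [4]. We do not know whether their confluence is decidable as well.

## A Additional material for Section 4

*Proof of Lemma 4.1.* Let $I$ be a set of coordinates outside $J$, let $q\in G$, and let $y\in\mathbb N^I$. A *witness* for $(q,y)$ is a walk in $G$ ending in $q$ with the following property. When it is executed backwards from $y$, observing only the coordinates in $I$, it is never blocked and leaves all of them at least $h$. Let $f(i)$ be the supremum of the lengths of shortest witnesses, over all $I$ of size $i$ and all $(q,y)$ that have a witness. Clearly $f(0)=0$. Put $H_i=h+nf(i)$.

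Take a shortest witness with $|I|=i+1$. Follow it backwards until it is finished or some observed coordinate is at least $H_i$. No combination of vertex and observed values repeats in this part, so it has at most $|G|H_i^{i+1}$ steps.

If a coordinate has reached $H_i$, the remainder is a witness for the other $i$ coordinates. We may replace it by one of length at most $f(i)$. The large coordinate does not block this replacement and ends at least $h$. Hence
$$f(i+1)\le|G|H_i^{i+1}+f(i).$$
Since $i<k$ and $n|G|\le h\le H_i$, this gives $H_{i+1}\le H_i+H_i^{k+1}\le H_i^{k+2}$. Thus $f(i)\le h^{(k+2)^k}=\rho$ for every $i$. The lemma is the case where $I$ consists of all coordinates outside $J$. ∎

## B Additional material for Section 5

*Proof of Lemma 5.1.* Let $a$ be the largest norm in $F$. Then $\delta=k!\,a^k$ bounds the absolute value of every minor of a matrix with columns in $F$.

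**Independent generators.** We claim that each $Q^*$ with $Q\subseteq F$ is a union of sets $v'+R^*$, where $R\subseteq Q$ is linearly independent and $\|v'\|\le6k\delta a$.

Write an element of $Q^*$ as $\sum_{q\in Q}\mu_qq$ with $\mu\in\mathbb N^Q$ lexicographically least, and let $R=\{q\mid\mu_q\ge\delta\}$. If $R$ were dependent, Cramer's rule would give an integer dependency with coefficients of absolute value at most $\delta$. We may take its first nonzero coefficient to be positive. Subtracting it from $\mu$ contradicts minimality. So $R$ is independent, and $v'=\sum_{q\notin R}\mu_qq$ proves the claim.

It therefore suffices to preserve membership in the sets $v+R^*$ with $R\subseteq F$ independent and $\|v\|\le C_1:=C+6k\delta a$.

**Linear conditions.** Extend such an $R$ by unit vectors to an invertible matrix $A$. Then $w\in v+R^*$ if and only if $A^{-1}(w-v)$ is integral, nonnegative in the positions of $R$, and zero elsewhere.

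Let $\mathcal A$ be the set of rows of the adjugates of all invertible $k\times k$ matrices with columns in $F$. These rows have norm at most $\delta$ and include the unit vectors. Let $M$ be the product of the absolute values of the determinants of these matrices. Then $M\le\delta^{(6k)^k}$, so $M$ is small. Put $C_2=k\delta C_1+1$.

Membership of $w$ in all the sets $v+R^*$ is determined by $w\bmod M$ and by the numbers $\alpha\cdot w$ for $\alpha\in\mathcal A$, truncated to $[-C_2,C_2]$. These data also determine $\min(w,C)$. It remains to find a vector of small norm with the same data as $w$.

**Shrinking.** Let $K$ be the cone of all $z\in\mathbb R^k$ such that, for each $\alpha\in\mathcal A$, the number $\alpha\cdot z$ is zero or has the sign of $\alpha\cdot w$. It is polyhedral, lies in $\mathbb R_{\ge0}^k$, and contains $w$. By Cramer's rule, its extreme rays are spanned by integer vectors of norm at most $k!\,\delta^k$. By Carathéodory's theorem, $w=\sum_j\mu_jr_j$ for at most $k$ such vectors $r_j$ and real numbers $\mu_j\ge0$.

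Lower each $\mu_j\ge C_2+M$ by a multiple of $M$ so that it lies in $[C_2,C_2+M)$. Let $\tilde w$ be the resulting vector. It lies in $\mathbb N^k$, has small norm, and is congruent to $w$ modulo $M$.

Finally, let $\alpha\in\mathcal A$. If $\alpha\cdot r_j=0$ for every lowered coefficient $\mu_j$, then $\alpha\cdot\tilde w=\alpha\cdot w$. Otherwise, recall that all nonzero integers $\alpha\cdot r_j$ have the same sign. Hence $\alpha\cdot w$ and $\alpha\cdot\tilde w$ both have this sign and absolute value at least $C_2$. In either case the truncated values agree. ∎
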